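# Estimating sufficient reductions of the predictors in high-dimensional regressions with arbitrary structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimension reduction with more predictors than observations requires a bet on the structure of the signal, such as sparsity or abundance. We determine the payoff of every such bet in the one-dimensional inverse regression model. If the loadings lie in an arbitrary set and the errors are normal with unknown bounded covariance, a single functional of the set gives the minimax loss, up to universal constants in the loss and the sample size. The upper bound extends to any structural dimension and can be attained without the responses. A second functional guarantees consistency when the errors have only two moments and arbitrary dependence across predictors.

## 1. Introduction

Sufficient dimension reduction (SDR) replaces a predictor vector $X\in\mathbb R^p$ with a few linear combinations $R(X)$ that retain its information about a response $Y$ [Li (1991), Cook (2007)]. Some further condition is needed when $p$ is large relative to the sample size $n$. Sliced inverse regression, for instance, is inconsistent for the central subspace unless $p/n\to0$ [Lin, Zhao and Liu (2018)]. The usual remedy is to bet on sparsity, for which minimax rates are available [Lin et al. (2021)].

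Cook, Forzani and Rothman (2012), hereafter CFR, proposed betting on *abundance*, where information accumulates over many predictors. They took the reduction itself as the target and gave estimators that are consistent when $p/(nh)\to0$, where $h$ is the total signal. Related results hold for partial least squares [Cook and Forzani (2019)] and for corrected principal component regression [Zhao (2026)].

With a binary response the same model underlies high-dimensional discrimination. There the limits are known for sparse and for rare and weak signals [Donoho and Jin (2008), Ingster, Pouet and Tsybakov (2009), Jin, Ke and Wang (2017)], and for unstructured signals [Ndaoud (2022), Minsker, Ndaoud and Shen (2021)]. Each of these results treats one structure with a method designed for it. General minimax theory based on metric entropy covers many structures [Yang and Barron (1999), Cai, Li and Ma (2021)], but it concerns estimation of the signal. It does not settle our problem, because an excellent reduction can use a direction that is almost orthogonal to the signal. This leaves open the question behind both bets: which beliefs about the signal permit a consistent reduction, and at what rate?

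In this article we let the belief be an arbitrary set $T\subseteq\mathbb R^p$ containing the loadings, and we obtain three conclusions. First, with one direction and normal errors, the recoverable signal is

$$h_n(T)=\inf_\pi\frac1n\log \mathrm E\exp(n\gamma^T\gamma'),$$

where $\gamma,\gamma'$ are independent draws from a distribution $\pi$ on $T$. The minimax loss lies between $c/\{1+h_{2n}(T)\}$ and $C/\{1+h_{n/4}(T)\}$, and the same quantities give the misclassification exponent. There is no condition on $T$ or $p$, and the error covariance is never estimated. This is our main result, Proposition 4.1. Second, an upper bound of this form holds for any structural dimension without a model for the dependence on $Y$, indeed without observing $Y$. Third, replacing the exponential by a power of order $n$ gives a condition for consistency that needs only two moments of the errors.

Several of our tools are borrowed. The quantity $\mathrm E\exp(n\gamma^T\gamma')$ is the second moment of a likelihood ratio, long used for lower bounds in testing [Ingster and Suslina (2003)]. The moments of $\gamma^T\gamma'$ play that role for polynomial tests [Kunisky, Wein and Bandeira (2019)]. Using replicate errors as the imaginary part of an observation comes from the measurement error literature [Stefanski, Novick and Devanarayan (2005)]. We also use the space of entire functions of Bargmann (1961) and the Gaussian rotation argument of Maurey and Pisier [Pisier (1986)].

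Section 2 states the model and defines the signal rates of a bet. The estimators are constructed in Section 3. Sections 4 and 5 give the theory for normal and general errors, Section 6 evaluates particular bets, and Section 7 is a discussion. All proofs are in the Appendix.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm of a matrix or tensor, and $\sigma_{\min}$ for the smallest singular value. For symmetric matrices, $A\le B$ means that $B-A$ is positive semidefinite. Also $x_+=\max(x,0)$, $\log_+x=(\log x)_+$, $\Phi$ is the standard normal distribution function and KL is Kullback–Leibler divergence. The letters $c$ and $C$ denote positive universal constants, and $a\asymp b$ means $cb\le a\le Cb$. Throughout, $\zeta=z+iz'$, where $z$ and $z'$ are independent $N(0,I_p)$ vectors.

## 2. Model

### 2.1. Inverse regression model

We use the model of CFR,

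$$X_i=\mu+\Gamma\xi_i+\varepsilon_i,\qquad i=1,\dots,n,\tag{2.1}$$

where $\Gamma\in\mathbb R^{p\times d}$, $\xi_i=\xi(Y_i)\in\mathbb R^d$, and the errors are independent with mean 0 and unknown covariance $\Delta\le I_p$. A fixed weight matrix $W$ is accommodated by replacing $X$ with $W^{1/2}X$. After scaling, our condition then says that the matrix $\rho=W^{1/2}\Delta W^{1/2}$ of CFR has bounded norm. With normal errors and nonsingular $\Delta$, a sufficient reduction is

$$R(X)=(\Gamma^T\Delta^{-1}\Gamma)^{-1}\Gamma^T\Delta^{-1}(X-\mu).$$

Let $X_N$ be a new observation whose coordinate vector $\xi_N$ has mean 0 and covariance $I_d$ and is uncorrelated with its error. For $B\in\mathbb R^{p\times d}$, define the loss $\mathcal L(B)$ as the largest eigenvalue of the residual covariance matrix in the linear regression of $\xi_N$ on $B^TX_N$. When $d=1$,

$$\mathcal L(b)=1-\operatorname{corr}^2(b^TX_N,\xi_N)=\frac{b^T\Delta b}{(b^T\Gamma)^2+b^T\Delta b},\tag{2.2}$$

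with $0/0=1$. No linear reduction has smaller loss than $R$. Thus $\mathcal L(B)\to0$ implies that an affine function of $B^TX_N$ is consistent for both $\xi_N$ and $R(X_N)$. We call an estimator *consistent* when its expected loss tends to 0.

### 2.2. Signal rates of a bet

A *bet* is a nonempty set $T\subseteq\mathbb R^p$ that is believed to contain the loadings.

**Definition 2.1.** For $\lambda>0$ and even $k\ge2$, the *signal rates* of $T$ are

$$h_\lambda(T)=\inf_\pi\lambda^{-1}\log \mathrm E\exp(\lambda\gamma^T\gamma'),\qquad g_k(T)=\inf_\pi\{\mathrm E(\gamma^T\gamma')^k\}^{1/k}.$$

The infima are over finitely supported distributions $\pi$ on $T$, and $\gamma,\gamma'$ are independent draws from $\pi$.

If $T=\{\Gamma\}$, both rates equal the total signal $\|\Gamma\|^2$. They are smaller when $T$ contains many nearly orthogonal vectors. The next lemma collects rules for computing them.

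**Lemma 2.1.**

1. $0\le h_\lambda(T)\le\inf_{\gamma\in T}\|\gamma\|^2$, and $h_\lambda(T)$ is nondecreasing in $\lambda$.
2. If $T$ is an orbit of a compact group of orthogonal matrices, both rates are given by the invariant distribution on $T$.
3. $h_\lambda(T_1\times T_2)=h_\lambda(T_1)+h_\lambda(T_2)$.
4. If $T=T_1\cup\dots\cup T_J$, then $h_\lambda(T)\ge\min_jh_\lambda(T_j)-\lambda^{-1}\log J$ and $g_k(T)\ge J^{-1/k}\min_jg_k(T_j)$.
5. If $\|\gamma\|\le K$ on $T$ and $k\ge6\lambda K^2$, then $h_\lambda(T)\le g_k(T)+1/\lambda$.

Part 3 is a general form of the abundance principle: the signal rate adds exactly over blocks of predictors.

## 3. Estimation

### 3.1. Extremal functions

The estimators are built from the solutions of the problems dual to those in Definition 2.1.

**Lemma 3.1.**

1. Let $\nu>0$ and $\lambda=\nu^2/4$. There is an entire function $F$ on $\mathbb C^p$ with $\mathrm E|F(\sqrt2\zeta)|^2=1$ and $F(\nu\gamma)\ge\exp\{\lambda h_\lambda(T)/2\}$ for all $\gamma\in T$.
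2. If $g_k(T)>0$, there is a tensor $A\in(\mathbb R^p)^{\otimes k}$ with $\|A\|_F=1$ and $\langle A,\gamma^{\otimes k}\rangle\ge g_k(T)^{k/2}$ for all $\gamma\in T$.

### 3.2. A direction from three contrasts

Several bets $T_1,T_2,\dots$ may be placed at once, with weights $w_j>0$ satisfying $\sum w_j\le1$. Fix $\nu$, let $F_j$ be the function of Lemma 3.1 for $T_j$, and define for $x\in\mathbb C^p$

$$Q(x)=\sum_jw_j|F_j(x)|^2,\qquad u_0(x)=\sup_{y\in\mathbb C^p}\big\{\sqrt{\log_+Q(y)}-\|x-y\|\big\}.$$

Let $u(x)=\mathrm Eu_0(x+\zeta/\sqrt{2p})$, and let $\nabla u$ be its gradient with respect to the real part of $x$. For $S_1,S_2,S_3\in\mathbb R^p$, put

$$b(S_1,S_2,S_3)=\int_0^{\pi/2}\cos\phi\;\nabla u(S_1\sin\phi+S_2\cos\phi+iS_3)\,d\phi.\tag{3.1}$$

In use, $S_1$ is a contrast of the observations that carries signal, while $S_2$ and $S_3$ are error contrasts. The function $u$ is then large at $S_1+iS_3$ and small at $S_2+iS_3$, whatever $\Delta$ may be. Its gradient along an arc between these points must therefore have a component along the signal.

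**Lemma 3.2.** Let $S_1=\nu\gamma+\delta_1+e_1$, $S_2=\delta_2+e_2$ and $S_3=\delta_3+e_3$. Suppose that $\gamma\in T_j$, the $e_l$ are independent $N(0,\Delta)$ with $\Delta\le I_p$, and the $\delta_l$ are nonrandom with $\|\delta_l\|\le1$. Put $\lambda=\nu^2/4$ and $H=\{h_\lambda(T_j)-\lambda^{-1}\log(1/w_j)\}_+$. Then $b=b(S_1,S_2,S_3)$ satisfies $\|b\|\le1$ and

$$\mathrm P\big(b^T\gamma<\sqrt H/4\big)\le25\exp(-\lambda H/512).$$

### 3.3. Choosing contrasts without the response

If the $\xi_i$ are unknown, suitable contrasts can be found by search. Let $n$ be even and $m=n/2-1$. Apply $m$ orthonormal contrasts to each half of the sample, obtaining $\mathbb X_1,\mathbb X_2\in\mathbb R^{p\times m}$.

Draw $\lceil e^{4n}\rceil$ independent, uniformly distributed orthonormal triples $(a_1,a_2,a_3)$ in $\mathbb R^m$. For each, compute $b(\mathbb X_1a_1,\mathbb X_1a_2,\mathbb X_1a_3)$ with $\nu=\sqrt n/8$ and a single bet $T$ of weight 1. Among matrices $B$ whose $d$ columns come from this list, let $\widehat B$ maximize $\sigma_{\min}(B^T\mathbb X_2)$.

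### 3.4. A weight matrix for general errors

Without normality we use statistics that are linear in each observation. Fix an even $k$ with $g_k(T)>0$ and an integer $m\le n/4$. Form the differences

$$D_l=(X_{2l-1}-X_{2l})/\sqrt2,\qquad l=1,\dots,2m.$$

For $l\le m$ let $Z_l=D_l+z_l$, where the $z_l$ are simulated independent $N(0,I_p)$ vectors.

Let $A$ be the tensor of Lemma 3.1. For $I\subseteq\{1,\dots,m\}$ with $|I|\le k$, let $A_I$ be $A$ contracted in its first $|I|$ indices with the vectors $Z_l$, $l\in I$, in increasing order of $l$. When $|I|<k$, regard $A_I$ as a matrix whose $p$ rows correspond to its first remaining index. With $t=g_k(T)/(8^4e^6)$, define

$$V_l=\sum_{\substack{I\subseteq\{1,\dots,l\}\\|I|\le k}}t^{-|I|}\|A_I\|_F^2,\qquad M_l=\frac1{V_l}\sum_{\substack{I\subseteq\{1,\dots,l\}\\|I|<k}}t^{-|I|}A_IA_I^T,\qquad\widehat W=\frac1m\sum_{l=0}^{m-1}M_l.$$

The estimator is a first principal component with weight matrix $\widehat W$:

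$$\tilde b=\widehat W^{1/2}a,\tag{3.2}$$

where $a$ is a leading unit eigenvector of $\sum_{l=m+1}^{2m}\widehat W^{1/2}D_lD_l^T\widehat W^{1/2}$.

## 4. Normal errors

In this section the errors are $N(0,\Delta)$ and we condition on $\xi_1,\dots,\xi_n$.

### 4.1. One direction

Let $d=1$ and $n\ge4$. Suppose the $\xi_i$ are known and standardized so that $\sum\xi_i=0$ and $\sum\xi_i^2=n$. Let $\hat b$ be (3.1) with $\nu=\sqrt n$ and $S_1=n^{-1/2}\sum\xi_iX_i$. For $S_2$ and $S_3$ use two orthonormal contrasts that are orthogonal to $(\xi_1,\dots,\xi_n)$. Besides the loss (2.2), we consider the probability of misclassifying $X_N$ when $\xi_N=\pm1$ with equal probability.

**Proposition 4.1.**

1. For every $j$, every $\Gamma\in T_j$, every $\mu$ and every $\Delta\le I_p$,
$$\mathrm E\mathcal L(\hat b)\le\frac C{1+H_j},\qquad H_j=\{h_{n/4}(T_j)-4n^{-1}\log(1/w_j)\}_+.$$
The rule $\operatorname{sign}\{\hat b^T(X_N-\bar X)\}$ has misclassification probability at most $C\exp(-cH_j)$.

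2. Let $T$ be any bet, and suppose it is known that $\mu=0$ and $\Delta=I_p$. Every estimator $b$ satisfies
$$\sup_{\Gamma\in T}\mathrm E\mathcal L(b)\ge\frac1{2+16h_{2n}(T)}.$$
Every classification rule, linear or not, has maximal misclassification probability over $T$ at least $c\exp\{-Ch_{2n}(T)\}$.

Taking a single bet with weight 1 gives the characterization described in the Introduction.

**Corollary 4.1.** For every $p$, every $T\subseteq\mathbb R^p$ and every $n\ge4$,

$$\frac c{1+h_{2n}(T)}\le\inf_b\sup_{\Gamma\in T,\ \mu,\ \Delta\le I_p}\mathrm E\mathcal L(b)\le\frac C{1+h_{n/4}(T)}.$$

Along any sequence of regressions, a uniformly consistent reduction exists if $h_{n/4}(T)\to\infty$ and only if $h_{2n}(T)\to\infty$. The same holds for classification with vanishing error.

The sample size needed for consistency is thus determined within a factor of 8 for every bet. The lower bound takes $\Delta$ as known, while the upper bound uses only two residual degrees of freedom. In the minimax sense, ignorance of a bounded covariance matrix costs at most constants, however large $p$ is. Part 1 of the proposition also shows that one need not choose between bets. A single estimator can cover $e^n$ of them while lowering each signal rate by at most 4.

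### 4.2. Several directions and unknown $\xi$

CFR approximate $\xi(Y)$ by basis functions that the user must select. The next result needs neither basis functions nor responses.

**Proposition 4.2.**

1. Let $K\ge1$, $\|\gamma\|\le K$ on $T$, and let $n\ge3d\log(3Kn)$ be even. Assume that $\Gamma v\in T$ for every unit vector $v\in\mathbb R^d$. Assume also that, in each half of the sample, the centered sum of squares and products matrix of the $\xi_i$ has its eigenvalues in $[n/4,2n]$. Then the estimator of Section 3.3 satisfies
$$\mathrm E\mathcal L(\widehat B)\le\frac{Cd^2}{1+h_{n/256}(T)}.$$

2. Suppose the first column of $\Gamma$ ranges over a set $T'$ and the other columns are fixed. Let $\mu=0$, $\Delta=I_p$ and $\sum\xi_i\xi_i^T=nI_d$. Every estimator, even one that uses the $\xi_i$, has maximal expected loss at least $1/\{1+d+16h_{2n}(T')\}$.

For $d=1$, part 1 applies to $T\cup(-T)$, whose signal rate is within $C/n$ of that of $T$ by Lemma 2.1. Once $n$ exceeds a multiple of the logarithm of the total signal, the responses therefore affect only the constants in Corollary 4.1.

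## 5. General errors

We now take $d=1$ and let the pairs $(\xi_i,\varepsilon_i)$ be independent and identically distributed, with

$$\mathrm E\xi=0,\qquad\operatorname{var}(\xi)=1,\qquad \mathrm E(\varepsilon\mid\xi)=0,\qquad\operatorname{var}(\varepsilon\mid\xi)\le I_p.\tag{5.1}$$

The coordinates of $\varepsilon$ may be heavy tailed and arbitrarily dependent, and its distribution may change with $\xi$. Let $\alpha>0$ be a lower bound for $\mathrm P(|\xi_1-\xi_2|\ge\sqrt2)$. This probability is positive because $\mathrm E(\xi_1-\xi_2)^2=2$. It is $1/2$ for two equally likely classes.

**Proposition 5.1.** Assume (5.1) and $\Gamma\in T$. Let $m=\lceil2k/\alpha\rceil$ and $n\ge4m$. Then the estimator (3.2) satisfies

$$\mathrm E\mathcal L(\tilde b)\le\frac C{\alpha^2g_k(T)}+4e^{-k/4}.$$

For fixed $\alpha$ we may take $k$ proportional to $n$. Any bet with $g_k(T)\to\infty$ as $n\to\infty$ then yields a consistent reduction, uniformly over the error distributions in (5.1). Again the responses are not used.

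By part 5 of Lemma 2.1, $g_k$ reaches the normal rate $h_n$ once the sample size is multiplied by a factor of the order of the total signal. For abundant and rank-one signals the gap is much smaller, as we show next.

## 6. Particular bets

The sets in this section are orbits, so their rates follow from part 2 of Lemma 2.1. Statements about general errors take $\alpha$ fixed and $n\to\infty$.

### 6.1. Abundance

If only the total signal is specified, then $T=\{\gamma:\|\gamma\|^2=h\}$ and

$$h_\lambda(T)\asymp\min(h,\lambda h^2/p),\qquad g_k(T)\asymp h\{k/(p+k)\}^{1/2}.\tag{6.1}$$

The minimax loss under normality is of order $\min(1,h^{-1}+\psi^2)$, where $\psi^2=p/(nh^2)$. This agrees with the effective signal in Ndaoud (2022). Here $\psi$ is the quantity of that name in CFR when $\rho=I_p$. Their bounds also require $\kappa^2=h\psi^2\to0$. By (6.1), the conditions $h\to\infty$ and $\psi\to0$ are necessary with normal errors and sufficient for all errors satisfying (5.1).

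### 6.2. Between sparsity and abundance

Divide the predictors into groups of sizes $p_1,\dots,p_q$. Suppose exactly one unidentified predictor in group $j$ is active, with loading $\pm a_j$. Then

$$h_\lambda(T)=\frac1\lambda\sum_{j=1}^q\log\Big\{1+\frac{\cosh(\lambda a_j^2)-1}{p_j}\Big\}.$$

One formula thus covers a few strong predictors, many weak ones and every mixture of the two. When all predictors are active it is of order $\sum_j\min(a_j^2,\lambda a_j^4)$.

### 6.3. Matrix-valued predictors

Let $X$ be an $r\times r$ matrix and let $T$ consist of the rank-one matrices with squared Frobenius norm $h$. Then

$$h_\lambda(T)\le1/\lambda\ \text{ if }\lambda h\le r/2,\qquad h_\lambda(T)\ge h/8\ \text{ if }\lambda h\ge Cr,\qquad g_k(T)\asymp\frac{hk}{r+k}.\tag{6.2}$$

For $h\to\infty$ with $h=o(r)$, the threshold sample size under normality is of order $r/h$. Abundance alone would require the square of this. With general errors, $nh/r\to\infty$ suffices.

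### 6.4. One strong predictor

Let $T$ consist of the vectors with a single nonzero entry, equal to $\pm\sqrt h$. Then $h_\lambda(T)\ge h-\lambda^{-1}\log(2p)$ and $g_k(T)=hp^{-1/k}$. For large $h$, normal errors therefore require only about $(\log p)/h$ observations, whereas Proposition 5.1 asks for about $(\log p)/\log h$. The larger number is necessary.

**Proposition 6.1.** Let $h\ge1$ and $(2h)^{n+2}\le p/8$, and let $\xi=\pm1$ with equal probability. For every estimator $b$, even one that uses the $\xi_i$, there are $\Gamma\in T$ and errors satisfying (5.1) with $\mathrm E\mathcal L(b)\ge3/32$.

A bet on abundance thus has the same consistency condition with or without normality, while a bet on one strong predictor does not.

## 7. Discussion

Under normal errors, deciding whether a structural assumption supports dimension reduction comes down to computing $h_\lambda(T)$. This is a convex problem in $\pi$, and it is a single integral when $T$ is an orbit. Several matters remain unsettled.

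### 7.1. Computation

Our estimators establish what is attainable and are not practical as stated. The search in Section 3.3 is exponential in $n$, and evaluating $F$ or $A$ may be hard. We make no claim about polynomial-time methods for general $T$.

### 7.2. Sharpness

We have not shown that $g_k(T)\to\infty$ is necessary under (5.1) for every bet. For $d>1$, the bounds of Proposition 4.2 agree when fixing the other columns leaves a set $T'$ with signal rate comparable to that of $T$. We do not have a formula for arbitrary sets of loading matrices.

### 7.3. Highly correlated predictors

The condition $\Delta\le I_p$ is relative to the chosen weight matrix. If $W^{1/2}\Delta W^{1/2}$ is badly conditioned, knowledge of its structure may permit a smaller loss. A theory for joint bets on $\Gamma$ and $\Delta$ would address that case.

## Appendix: Proofs

### A.1. Proofs of Lemmas 3.1 and 2.1

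We use the following fact [Bargmann (1961)]. For $s>0$, the entire functions with $\|F\|_s^2=\mathrm E|F(\sqrt s\zeta)|^2<\infty$ form a Hilbert space with reproducing kernel $\exp\{x^T\bar y/(2s)\}$. In particular,

$$|F(x)|^2\le\exp\{\|x\|^2/(2s)\}\,\|F\|_s^2.\tag{A.1}$$

Take $s=2$ and $K_\gamma(x)=\exp(\nu x^T\gamma/4)$. Then $\langle F,K_\gamma\rangle=F(\nu\gamma)$ and $\|\mathrm E_\pi K_\gamma\|^2=\mathrm E\exp(\lambda\gamma^T\gamma')$. Let $G$ be the element of smallest norm in the closed convex hull of $\{K_\gamma:\gamma\in T\}$. We have $\|G\|^2=\exp\{\lambda h_\lambda(T)\}$, and this is at least 1 because $\mathrm E\gamma^T\gamma'=\|\mathrm E\gamma\|^2\ge0$. Inner products within the hull are real, and the projection theorem gives $\langle G,K_\gamma\rangle\ge\|G\|^2$ on $T$. Thus $F=G/\|G\|$ proves part 1 of Lemma 3.1. The same argument with $\gamma^{\otimes k}$ in place of $K_\gamma$ proves part 2.

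For Lemma 2.1, part 1 follows from Jensen's inequality and by considering point masses. In part 2, the squared norms of $\mathrm E_\pi K_\gamma$ and $\mathrm E_\pi\gamma^{\otimes k}$ are convex and invariant functions of $\pi$. Averaging over the group does not increase them, and the invariant distribution is a weak limit of finitely supported ones.

In part 3, product distributions give "$\le$". For the reverse, $F(x_1,x_2)=F_1(x_1)F_2(x_2)$ has norm 1. Hence, for every $\pi$,

$$\|\mathrm E_\pi K_\gamma\|\ge \mathrm E_\pi F(\nu\gamma)\ge\exp[\lambda\{h_\lambda(T_1)+h_\lambda(T_2)\}/2].$$

For part 4, write $\pi=\sum q_j\pi_j$ with $\pi_j$ supported on $T_j$. Discard the nonnegative cross terms and use $\sum q_j^2\ge1/J$.

For part 5, fix $\pi$ and let $g=\{\mathrm E(\gamma^T\gamma')^k\}^{1/k}$. Expanding the exponential gives

$$\mathrm Ee^{\lambda\gamma^T\gamma'}\le e^{\lambda g}+\sum_{j>k}(e\lambda K^2/j)^j\le e^{\lambda g}+1\le2e^{\lambda g}.\qquad\square$$

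### A.2. Proof of Lemma 3.2

Let $\bar Q(x)=\mathrm EQ(x+\zeta)$, which is finite by (A.1) with $s=2$. Applying (A.1) with $s=1$ to each $F_j(x+\cdot)$ gives $Q(y)\le e^{\|x-y\|^2/2}\bar Q(x)$. Consequently

$$\log_+Q(x)\le u_0(x)^2\le\log_+\bar Q(x).\tag{A.2}$$

So $u_0$ is finite, nonnegative and 1-Lipschitz. It follows that $u$ is smooth and 1-Lipschitz, that $|u-u_0|\le1$ and that $\|b\|\le1$.

We use two standard facts. A 1-Lipschitz function $f$ of a normal vector with covariance at most the identity has variance at most 1. It also satisfies $\mathrm Ee^{s(f-\mathrm Ef)}\le e^{s^2/2}$ for all real $s$.

*The mean without signal.* The real and imaginary parts of $e_2+ie_3+\zeta$ are independent $N(0,\Delta+I_p)$ vectors. Add an independent vector $\eta$ whose real and imaginary parts are independent $N(0,I_p-\Delta)$. The sum has the distribution of $\sqrt2\zeta$. The distribution of $\eta$ is invariant under multiplication by $e^{i\phi}$, so the mean value property gives $|F_j(x)|^2\le \mathrm E|F_j(x+\eta)|^2$. Therefore $\mathrm E\bar Q(e_2+ie_3)\le1$. By (A.2) and Jensen's inequality, $\mathrm Eu_0(e_2+ie_3)^2\le\log2$. Allowing for the smoothing and the shifts,

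$$\mathrm Eu(S_2+iS_3)\le4.\tag{A.3}$$

*The mean with signal.* For fixed $y$, the function $s\mapsto\log|F_j(\nu\gamma+sy)|$ is subharmonic on $\mathbb C$. By (A.2) and Lemma 3.1,

$$\frac1{2\pi}\int_0^{2\pi}u_0(\nu\gamma+e^{i\phi}y)^2\,d\phi\ge\{\log w_j+\log F_j(\nu\gamma)^2\}_+\ge\lambda H.$$

The distribution of $y=e_1+ie_3$ is also invariant under multiplication by $e^{i\phi}$. Hence $\mathrm Eu_0(\nu\gamma+y)^2\ge\lambda H$. Since the variance is at most 1, $\mathrm Eu_0(\nu\gamma+y)\ge\sqrt{\lambda H}-1$. Thus

$$\mathrm Eu(S_1+iS_3)\ge\sqrt{\lambda H}-4.\tag{A.4}$$

*The arc.* Let $x(\phi)=S_1\sin\phi+S_2\cos\phi+iS_3$ and $\dot e(\phi)=e_1\cos\phi-e_2\sin\phi$. Then

$$x'(\phi)=(\nu\gamma+\delta_1)\cos\phi-\delta_2\sin\phi+\dot e(\phi).$$

Integrating the derivative of $u(x(\phi))$ over $[0,\pi/2]$ gives

$$\nu b^T\gamma\ge u(S_1+iS_3)-u(S_2+iS_3)-\omega-2,\qquad\omega=\int_0^{\pi/2}\nabla u(x(\phi))^T\dot e(\phi)\,d\phi.$$

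For each $\phi$, the vector $\dot e(\phi)$ is $N(0,\Delta)$ and independent of $x(\phi)$. So $\mathrm E\omega=0$, and Jensen's inequality over $\phi$ gives $\mathrm Ee^{s\omega}\le\exp(\pi^2s^2/8)$.

By (A.3), (A.4) and Hölder's inequality, $\nu b^T\gamma\ge\sqrt{\lambda H}-10+\Lambda$ for a variable $\Lambda$ with

$$\mathrm Ee^{s\Lambda}\le\exp\{(2+\pi/2)^2s^2/2\}\le e^{8s^2}.$$

If $\lambda H\ge1600$, then

$$\mathrm P(\nu b^T\gamma<\sqrt{\lambda H}/2)\le \mathrm P(\Lambda<-\sqrt{\lambda H}/4)\le e^{-\lambda H/512}.$$

Since $\nu=2\sqrt\lambda$, this is the required bound. If $\lambda H<1600$, the stated bound exceeds 1. $\square$

### A.3. Proof of Proposition 4.1 and of part 2 of Proposition 4.2

*Upper bounds.* Lemma 3.2 applies with $\delta_l=0$ and $\lambda=n/4\ge1$. Outside an event of probability $25e^{-H_j/512}$, we have $\hat b^T\Gamma\ge\sqrt{H_j}/4$. As $\hat b^T\Delta\hat b\le1$, the loss is then at most $1/(1+H_j/16)$. The vector $\varepsilon_N-\bar\varepsilon$ is independent of $\hat b$ and has covariance at most $2I_p$. So the conditional misclassification probability is then at most $e^{-H_j/64}$. Both assertions follow.

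*An information bound.* Let $\gamma$ denote $\Gamma$, or its first column in Proposition 4.2. Draw $\gamma$ from a finitely supported $\pi$, and put $h=(2n)^{-1}\log \mathrm E\exp(2n\gamma^T\gamma')$. The statistic $S=n^{-1/2}\sum_i\xi_{i1}X_i$, which is $N(\sqrt n\gamma,I_p)$, is sufficient. It is enough to bound the Bayes risk of nonrandomized functions of $S$.

For $0<\tau^2\le n$, let $X'=\tau\gamma+z$ with an independent $z\sim N(0,I_p)$. We claim that

$$\mathrm E\,\mathrm{KL}\{P_{X'\mid S}\,\|\,N(0,I_p)\}\le4\tau^2h.\tag{A.5}$$

Take $r=\lfloor n/\tau^2\rfloor\ge n/(2\tau^2)$ copies $X_1',\dots,X_r'$, independent given $\gamma$. The divergence of $(S,X'_1,\dots,X'_r)$ from the standard normal distribution is at most the logarithm of the second moment of its likelihood ratio. That logarithm is

$$\log \mathrm E\exp\{(n+r\tau^2)\gamma^T\gamma'\}\le2nh.$$

By the chain rule and convexity of KL, the same divergence is at least $r$ times the left side of (A.5). This proves the claim.

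We combine (A.5) with the inequality $\mathrm E_Pf\le\mathrm{KL}(P\|P_0)+\log \mathrm E_{P_0}e^f$, applied conditionally on $S$.

*The loss.* Let $\Pi$ be an orthogonal projection of rank $d$ whose range contains the columns of the estimator. Take $\tau=1$ and $f(x)=\|\Pi x\|^2/4$. Then

$$(d+\mathrm E\|\Pi\gamma\|^2)/4\le4h+(d/2)\log2,$$

so $\mathrm E\|\Pi\gamma\|^2\le16h+d$. The residual covariance of $\xi_N$ on $\Pi X_N$ is $(I_d+\Gamma^T\Pi\Gamma)^{-1}$. Hence the loss is at least $1/(1+\|\Pi\gamma\|^2)$. By Jensen's inequality its mean is at least $1/(1+d+16h)$.

*Classification.* Let $\chi(S,x)\in[0,1]$ be the probability that a rule assigns $x$ to class $+1$. Replacing it by $\{\chi(S,x)+1-\chi(S,-x)\}/2$ preserves the error probability. We may therefore assume $\chi(S,-x)=1-\chi(S,x)$. Define

$$v(x)=\Phi^{-1}\big[\mathrm E_{z'}\chi\{S,(x+z')/\sqrt2\}\big],\qquad z'\sim N(0,I_p).$$

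This function is odd. It is 1-Lipschitz by the Neyman–Pearson lemma for two normal means. With $\tau^2=2$, the error probability equals $\mathrm E\Phi\{-v(X')\}$.

Under $N(0,I_p)$ the function $v$ has mean 0, so $\mathrm Ee^{sv_+}\le2e^{s^2/2}$ for $s>0$. Taking $f=sv_+$ and optimizing over $s$ gives $\mathrm Ev(X')_+\le(16h+2)^{1/2}$. By Markov's inequality the error probability is at least

$$\tfrac12\Phi\{-2(16h+2)^{1/2}\}\ge ce^{-Ch}.$$

Taking the infimum of $h$ over $\pi$ proves all the lower bounds. $\square$

### A.4. Proof of part 1 of Proposition 4.2

Write $h=h_{n/256}(T)$. We may assume that $h\ge C_1d^2$ for a large universal constant $C_1$, since the loss is at most 1. The hypotheses imply $n\ge12$, $m\ge d+4$, $\|\Gamma\|\le K$ and $h\le K^2\le e^n$.

For $l=1,2$ we have $\mathbb X_l=\Gamma\Xi_l^T+\mathbf e_l$. The columns of $\mathbf e_l$ are independent $N(0,\Delta)$, and the singular values of $\Xi_l\in\mathbb R^{m\times d}$ lie in $[\sqrt n/2,\sqrt{2n}]$.

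*Suitable triples occur.* Say that a triple *suits* a unit vector $v$ if $\Xi_1^Ta_1-\nu v$, $\Xi_1^Ta_2$ and $\Xi_1^Ta_3$ all have norm at most $1/K$. Write $\Xi_1=OL$ with $O^TO=I_d$, and let $G=O^T(a_1,a_2,a_3)$. This $d\times3$ block of a uniform orthogonal matrix has density proportional to

$$\det(I_3-G^TG)^{(m-d-4)/2}$$

on $\{\|G\|<1\}$ [Eaton (1989), Chapter 7].

The triple suits $v$ if $G$ is within Frobenius distance $1/(K\sqrt{2n})$ of $(\nu L^{-T}v,0,0)$. The center of this ball has norm at most $1/4$, so $\|G\|\le1/2$ on it. There the density is at least $e^{-n}$ times its maximum. The support lies in the Frobenius ball of radius $\sqrt3$. Hence a triple suits $v$ with probability at least

$$e^{-n}(K\sqrt{6n})^{-3d}\ge e^{-2n}.$$

Take a $1/K$-net of the unit sphere in $\mathbb R^d$ with at most $(3K)^d\le e^n$ points. Except with probability $\exp(n-e^{2n})\le C/h$, every point of the net is suited by some triple.

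*The list contains a good reduction.* Condition on the triples. For each point $v$ of the net, Lemma 3.2 applies to a triple that suits it, with $\gamma=\Gamma v$ and $\lambda=n/256$. The total failure probability is at most $25\exp(n-nh/2^{17})\le C/h$. Outside these events, for every unit $v$ the list contains a vector $b$ with

$$b^T\Gamma v\ge\sqrt h/4-1\ge\sqrt h/8.$$

In particular, the vectors $\Gamma^Tb$ span $\mathbb R^d$. Choose $B_*$ from the list to maximize $|\det(B^T\Gamma)|$. By Cramer's rule, each listed $b$ has $\Gamma^Tb=\Gamma^TB_*x$ with $\max_l|x_l|\le1$. Thus $\sqrt h/8\le\sqrt d\,\|B_*^T\Gamma v\|$ for all unit $v$. That is,

$$\sigma_{\min}(B_*^T\Gamma)\ge\sqrt h/(8\sqrt d).$$

*The second half selects a good reduction.* Let $\eta=\max_b\|\mathbf e_2^Tb\|/\sqrt n$, with the maximum over the list. The list is independent of $\mathbf e_2$, and each $\|\mathbf e_2^Tb\|^2$ is conditionally dominated by $\chi^2_m$. Therefore

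$$n\mathrm E\eta^2\le4\log(\lceil e^{4n}\rceil2^{m/2})\le Cn.$$

For every candidate $B$,

$$\tfrac12\sigma_{\min}(B^T\Gamma)-\sqrt d\,\eta\le\sigma_{\min}(B^T\mathbb X_2)/\sqrt n\le\sqrt2\,\sigma_{\min}(B^T\Gamma)+\sqrt d\,\eta.$$

Except with probability $Cd^2/h$ we have $\eta\le\sqrt h/(64d)$. Comparing $\widehat B$ with $B_*$ then gives $\sigma_{\min}(\widehat B^T\Gamma)\ge c\sqrt{h/d}$. Predicting $\xi_N$ by $(\widehat B^T\Gamma)^{-1}\widehat B^T(X_N-\mu)$ shows that

$$\mathcal L(\widehat B)\le d/\sigma^2_{\min}(\widehat B^T\Gamma)\le Cd^2/h.\qquad\square$$

### A.5. Proof of Proposition 5.1

We first record a bound on a negative moment. Let $x$ have mean 0 and variance at most 1, let $z$ be an independent standard normal scalar, and let $\sigma>0$. Then

$$\mathrm E|1+\sigma(x+z)|^{-1/2}\le8.\tag{A.6}$$

Indeed, the density of $1+\sigma(x+z)$ is at most 3 on $[-1/4,1/4]$. This is immediate for $\sigma\ge1$. For $\sigma<1$, the event $|\sigma x|\ge1/2$ has probability at most $4\sigma^2$, so it contributes at most $4\sigma/\sqrt{2\pi}<2$. On its complement, a normal density is evaluated at least $1/4$ from its mean, where it is below 1 for every variance. The expectation is therefore at most $2+3\int_{-1/4}^{1/4}|y|^{-1/2}dy=8$.

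Write $g=g_k(T)$ and $D_l=\eta_l\Gamma+e_l$, where $\eta_l=(\xi_{2l-1}-\xi_{2l})/\sqrt2$. Then $\mathrm E\eta_l^2=1$ and $\mathrm P(|\eta_l|\ge1)\ge\alpha$. Given the $\xi_i$, the $e_l$ are independent with mean 0 and covariance at most $I_p$. By Chernoff's inequality, each of the two batches of $m$ differences has at least $k$ indices with $|\eta_l|\ge1$, except with total probability $2e^{-k/4}$.

*Step 1: $V_m$ is large.* Condition on the $\xi_i$, and let $l_1<\dots<l_k$ be the first $k$ such indices in the first batch. Put

$$P_j=\langle A,Z_{l_1}\otimes\dots\otimes Z_{l_j}\otimes\Gamma^{\otimes(k-j)}\rangle,\qquad j=0,\dots,k,$$

so that $P_0\ge g^{k/2}$. If $P_{j-1}\ne0$, then $P_j/P_{j-1}=y^TZ_{l_j}$, where $y$ depends only on the earlier vectors and $y^T\Gamma=1$. This ratio has the form $\eta_{l_j}\{1+\sigma(x+z)\}$ with $\sigma=\|y\|/|\eta_{l_j}|$.

By induction each $P_j$ is almost surely nonzero, and (A.6) gives $\mathrm E|P_k/P_0|^{-1/2}\le8^k$. Except with probability $e^{-k}$, we thus have $P_k^2\ge g^k(8e)^{-4k}$. By the choice of $t$,

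$$V_m\ge t^{-k}P_k^2\ge e^{2k}.\tag{A.7}$$

*Step 2: the growth of $V_l$ comes from the signal.* We no longer condition on the $\xi_i$. The matrix $M_l$ is positive semidefinite, has trace at most 1 and depends only on $Z_1,\dots,Z_l$. Separating the subsets that contain $l+1$ gives

$$V_{l+1}=V_l(1+Z_{l+1}^TM_lZ_{l+1}/t),\qquad V_0=1.$$

Let $s_l=\Gamma^TM_l\Gamma$. The conditional mean of $Z_{l+1}^TM_lZ_{l+1}$ is at most $s_l+2$. Hence

$$V_l\exp\Big\{-\sum_{j<l}(s_j+2)/t\Big\}$$

is a nonnegative supermartingale starting at 1. Except with probability $e^{-k}$, its final value is at most $e^k$. Together with (A.7), this gives $\sum_{l<m}(s_l+2)\ge kt$. Since $m\le3k/\alpha$,

$$s:=\Gamma^T\widehat W\Gamma\ge\alpha t/3-2.$$

If $\alpha t<12$, the proposition is trivial for large $C$. Otherwise $s\ge\alpha t/6$.

*Step 3: the principal component.* Condition on $\widehat W$, with $s\ge\alpha t/6$. The matrix with rows $D_l^T\widehat W^{1/2}$, $l>m$, equals $\eta w^T+\mathbf e$. Here $\eta=(\eta_l)_{l>m}$, $w=\widehat W^{1/2}\Gamma$ has squared norm $s$, and $\mathrm E\|\mathbf e\|_F^2\le m$. Its leading right singular vector is $a$, so

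$$\|\eta\|\,|a^Tw|+\|\mathbf e\|\ge\|\eta\|\sqrt s-\|\mathbf e\|.$$

When $\|\eta\|^2\ge k$, we obtain $|\tilde b^T\Gamma|=|a^Tw|\ge\sqrt s/2$ unless $\|\mathbf e\|^2>ks/16$. That event has probability at most $48/(\alpha s)$. Since $\|\tilde b\|\le1$, the loss is otherwise at most $4/s$. Adding the exceptional probabilities,

$$\mathrm E\mathcal L(\tilde b)\le312/(\alpha^2t)+2e^{-k/4}+2e^{-k}.\qquad\square$$

### A.6. Proofs for Section 6

Let $U$ be a coordinate of a uniform unit vector in $\mathbb R^p$. It is symmetric, with

$$\mathrm EU^{2j}=\prod_{i=0}^{j-1}\frac{2i+1}{p+2i}.$$

Hence $(\mathrm EU^k)^{1/k}\asymp\{k/(p+k)\}^{1/2}$ and $\log \mathrm Ee^{sU}\le\min\{s,s^2/(2p)\}$ for $s>0$. For $s\le p$ and $x=s^2/(6p)$,

$$\mathrm Ee^{sU}\ge\sum_{j\le p}x^j/j!\ge(1+x/p)^p\ge e^{x/2}.$$

For $s>p$, convexity then gives $\log \mathrm Ee^{sU}\ge s/12$. In Section 6.1, $\gamma^T\gamma'$ is distributed as $hU$, and (6.1) follows.

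In Section 6.2, group $j$ contributes independently to $\gamma^T\gamma'$. Its contribution is $\pm a_j^2$ with probability $1/(2p_j)$ each, and 0 otherwise. This gives the stated formula, and the case $q=1$ gives the rates in Section 6.4.

In Section 6.3, $\gamma^T\gamma'$ is distributed as $hUU'$, with $U$ and $U'$ independent coordinates in dimension $r$. The moment formula gives the order of $g_k$. It also gives $\mathrm Ee^{sUU'}\le\sum_j(s/r)^{2j}\le4/3$ for $s\le r/2$. A spherical cap satisfies $\mathrm P(U\ge1/2)\ge e^{-Cr}$, so $\mathrm Ee^{sUU'}\ge e^{s/4-2Cr}$. This proves (6.2).

For Proposition 6.1, let $P_*$ put mass $1/(2h)$ on each of $\pm\sqrt h$ and the rest on 0. Draw $\Gamma$ uniformly from $T$. Give the active predictor error 0, and give the others independent errors from $P_*$. Then (5.1) holds.

Consider the sample together with two new observations, and condition on all their $\xi$ values. Compare the distribution of the predictors, averaged over $\Gamma$, with the one in which all entries are independent draws from $P_*$. The second moment of the likelihood ratio is

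$$1-1/p+(2h)^{n+2}/(2p)\le17/16.$$

The total variation distance is thus at most $1/8$. The second distribution does not depend on the $\xi$ values, so any guess of the product $\xi_N\xi_{N'}$ errs with probability at least $3/8$.

On the other hand, Chebyshev's inequality gives $\mathrm P(|b^T\varepsilon_N|\ge|b^T\Gamma|\mid b,\Gamma)\le2\mathcal L(b)$. The guess $\operatorname{sign}(b^TX_N\,b^TX_{N'})$ therefore errs with probability at most $4\mathrm E\mathcal L(b)$. Hence $\mathrm E\mathcal L(b)\ge3/32$ for some $\Gamma\in T$. $\square$
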